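\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathcal{F}}
\newcommand\B{\mathfrak{B}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[Sharp Hermite decay for subquadratic weights]{Sharp Hermite decay for functions with subquadratically perturbed Gaussian time-frequency bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42A38; 42C10; 32A15; 32U05; 46E10}
\keywords{Hardy's uncertainty principle; Hermite expansions; Bargmann transform; Phragm\'en-Lindel\"of principle; analytic discs.}

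\begin{abstract}
We determine the optimal decay of the Hermite expansions of functions on $\R^d$ that satisfy
\[
|f(x)|\lesssim e^{-\frac12|x|^2+\omega(|x|)},\qquad |\widehat f(\xi)|\lesssim e^{-\frac12|\xi|^2+\omega(|\xi|)},
\]
where $\omega(t)=o(t^2)$ is doubling and convex in $\log t$. The answer is given by a variational formula and includes the best constant in the exponent. No integrability condition on $\omega$ is needed. We also show that the integral condition under which Neyt, Toft and Vindas characterized such functions by their Hermite coefficients is necessary. The proofs rest on a sharp Phragm\'en-Lindel\"of type theorem for $\R^d\cup i\R^d$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\widehat f(\xi)=(2\pi)^{-d/2}\int f(x)e^{-ix\cdot\xi}dx$ be the Fourier transform on $\R^d$. Hardy's uncertainty principle \cite{Hardy,BDJ} says that if $f$ and $\widehat f$ are bounded by a polynomial times $e^{-|x|^2/2}$, then $f$ is a finite combination of Hermite functions. When the polynomial is replaced by a larger factor, the Hermite expansion need not terminate, and one may ask how fast it converges.

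Let $\omega$ be a \emph{weight function}, that is, a non-decreasing unbounded map from $[0,\infty)$ to itself. We write $E_\omega$ for the Banach space of continuous functions on $\R^d$ with
\[
\|f\|_\omega=\sup_{x\in\R^d}\big(|f(x)|+|\widehat f(x)|\big)e^{\frac12|x|^2-\omega(|x|)}<\infty .
\]
Let $h_\alpha$, $\alpha\in\N^d$, be the orthonormal Hermite functions, and put
\[
H(f,\alpha)=\langle f,h_\alpha\rangle,\qquad \Pi_nf=\sum_{|\alpha|=n}H(f,\alpha)h_\alpha .
\]
In dimension one, $\|\Pi_nf\|_2=|H(f,n)|$.

Suppose that $\varphi(u)=\omega(e^u)$ is convex, with Young conjugate $\varphi^*(v)=\sup_{u\ge0}(uv-\varphi(u))$, and that
\begin{equation}\label{eq:beta}
\int_r^\infty\frac{\omega(t)}{t^3}\,dt=O\Big(\frac{\omega(r)}{r^2}\Big),\qquad r\to\infty .
\end{equation}
Neyt, Toft and Vindas proved that $f\in E_{\lambda\omega}$ for some $\lambda>0$ (for all $\lambda>0$) if and only if
\begin{equation}\label{eq:NTV}
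|H(f,\alpha)|\lesssim\sqrt{\alpha!}\,e^{-\frac1r\varphi^*(r|\alpha|)}
\end{equation}
for some $r>0$ (for all $r>0$). This is \cite[Theorem 1.3]{NTV1} for $d=1$ and \cite[Theorem 1.3]{NTV2} for general $d$. The second paper also has quantified versions, expressed through certain indices of $\omega$. Achar, Chaurasia and Manna \cite{ACM} gave further estimates for powers of the logarithm and for $\|\Pi_nf\|_2$, again under \eqref{eq:beta}. That condition excludes all weights close to $t^2$, such as $t^2/(\log t)^a$. For these, \cite{NTV1,NTV2} show that the coefficients decay faster than every exponential.

In this article we drop \eqref{eq:beta} and find the exact rate. Put
\[
\ell_1(t)=t,\qquad \ell_2(t)=\sqrt{1+t^2},\qquad dP(t)=\frac2\pi\,\frac{dt}{1+t^2}\quad(t>0).
\]
Call $\psi:[0,\infty)\to[0,1]$ a \emph{profile} if it is Lipschitz, non-increasing, and equal to $1$ on $[0,1]$. For $j=1,2$ define
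\begin{equation}\label{eq:Omega}
\Omega_j(r)=\inf_{\psi}\Big\{\int_0^\infty\omega\Big(r\sqrt{\ell_j(t)}\Big)\psi(t)^2\,dP(t)+\frac\pi2\,r^2\int_1^\infty t\,\psi'(t)^2\,dt\Big\},
\end{equation}
where the infimum is over all profiles. We set $\Omega=\Omega_1$ if $d=1$ and $\Omega=\Omega_2$ if $d\ge2$.

The conditions $(\alpha)$, $(\gamma)$ and $(\delta)$ below are recalled in Section \ref{sec:weights}. They say that $\omega$ is doubling, that it grows faster than $\log t$, and that $\varphi$ is convex.

\begin{theorem}\label{t:main}
Let $\omega(t)=o(t^2)$ be a weight function satisfying $(\alpha)$ and $(\delta)$.
\begin{itemize}
\item[(i)] For every $f\in E_\omega$ and every $\theta>1$,
\begin{equation}\label{eq:main}
\|\Pi_nf\|_2\lesssim\sqrt{\frac{n!}{2^n}}\ \inf_{r\ge1}\frac{e^{\theta\,\Omega(r)}}{r^n},\qquad n\in\N .
\end{equation}
\item[(ii)] If $\omega$ also satisfies $(\gamma)$, there is a dense $G_\delta$ subset of $E_\omega$ whose elements satisfy \eqref{eq:main} for no $\theta<1$.
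\end{itemize}
\end{theorem}

Condition \eqref{eq:beta} implies $(\alpha)$ and $\omega(t)=o(t^2)$ \cite[Section 2]{NTV1}, and the profile $\psi=1$ then gives $\Omega=O(\omega)$. Thus Theorem \ref{t:main} contains the implication from time-frequency decay to \eqref{eq:NTV}, now with the best constant. Part (ii) omits only the weights $\omega\asymp\log$, which are covered by Hardy's theorem. In general, we shall see that
\begin{equation}\label{eq:order}
\Omega_j(r)\asymp r^2\inf_{R>r}\Big(\int_r^R\frac{\omega(t)}{t^3}\,dt+\frac1{\log(R/r)}\Big),\qquad r\to\infty .
\end{equation}

Our second result shows that, without \eqref{eq:beta}, no characterization by the size of the Hermite coefficients is possible. Let $\F^{1/2}$ be the fractional Fourier transform given by $\F^{1/2}h_\alpha=e^{-i\pi|\alpha|/4}h_\alpha$.

\begin{theorem}\label{t:iff}
Let $\omega(t)=o(t^2)$ be a weight function satisfying $(\alpha)$, $(\gamma)$ and $(\delta)$. Let $E=\bigcup_{\lambda>0}E_{\lambda\omega}$ (respectively $E=\bigcap_{\lambda>0}E_{\lambda\omega}$). The following are equivalent.
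\begin{itemize}
\item[(a)] $\omega$ satisfies \eqref{eq:beta}.
\item[(b)] $E$ is the set of $f\in L^2(\R^d)$ that satisfy \eqref{eq:NTV} for some (respectively all) $r>0$.
\item[(c)] Whether $f\in L^2(\R^d)$ belongs to $E$ depends only on the numbers $|H(f,\alpha)|$.
\item[(d)] $\F^{1/2}E\subseteq E$.
\end{itemize}
\end{theorem}

The formula \eqref{eq:Omega} can be evaluated in concrete cases. The powers $t^p$ correspond to Pilipovi\'c spaces \cite{Toft,NTV1}. The second family below lies outside the range of \eqref{eq:beta}, and for $a\le1$ the integral in \eqref{eq:beta} even diverges.

\begin{corollary}\label{c:examples}
Let $\lambda>0$.
\begin{itemize}
\item[(i)] If $\omega(t)=\lambda t^p$ with $0<p<2$, then
\[
\max_{f\in E_\omega}\ \limsup_{n\to\infty}\ n^{\frac1p-\frac12}\|\Pi_nf\|_2^{1/n}=\frac{(ep\lambda K_p)^{1/p}}{\sqrt{2e}},
\]
where
\[
K_p=\frac1{\cos(\pi p/4)}\quad\text{if } d=1,\qquad
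K_p=\frac{\Gamma(\frac12-\frac p4)}{\sqrt\pi\,\Gamma(1-\frac p4)}\quad\text{if } d\ge2 .
\]
\item[(ii)] If $\omega(t)=\lambda t^2/(\log t)^a$ for large $t$, with $a>0$, then in every dimension
\[
\max_{f\in E_\omega}\ \limsup_{n\to\infty}\ (\log n)^{\max(\frac a2,\,a-1)}\|\Pi_nf\|_2^{2/n}=
\begin{cases}
2^{a/2}\sqrt\lambda, & a<2,\\[2pt]
\frac14\big(\sqrt{\pi^2+64\lambda}-\pi\big), & a=2,\\[2pt]
\dfrac{2^{a+1}\lambda}{\pi(a-1)}, & a>2 .
\end{cases}
\]
\end{itemize}
\end{corollary}

For $d=1$, $K_p$ is the classical Phragm\'en-Lindel\"of constant of a quadrant. The best constant changes from $d=1$ to $d=2$ and then stays the same.

The paper is organized as follows. Section \ref{sec:weights} collects facts on $\omega$ and $\Omega_j$. Section \ref{sec:PL} contains the main step, a sharp growth theorem for entire functions. Theorems \ref{t:main} and \ref{t:iff} are deduced in Section \ref{sec:proofs}, and Corollary \ref{c:examples} in Section \ref{sec:examples}.

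We close with the origin of the methods. Combining the Bargmann transform with the Phragm\'en-Lindel\"of principle is the approach of Vemuri \cite{Vemuri} and of \cite{NTV1,NTV2}. Vemuri treated $\omega(t)=\lambda t^2$ for $d=1$; see \cite{GT,KOR,RR} for later work on quadratic weights. We replace sectors by explicit analytic discs, in the spirit of Poletsky \cite{Poletsky}. Superpositions of Green functions of intervals are a standard tool of weighted potential theory \cite{ST}. The passage from plurisubharmonic to entire functions by $L^2$ estimates goes back to H\"ormander; see \cite{Cohen} for its use in another uncertainty principle.

\section{Preliminaries: weight functions}\label{sec:weights}

We use the following conditions, labelled as in \cite{BMT,NTV1}:
\begin{itemize}
\item[$(\alpha)$] $\omega(2t)=O(\omega(t))$ as $t\to\infty$;
\item[$(\gamma)$] $\log t=o(\omega(t))$ as $t\to\infty$;
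\item[$(\delta)$] $\varphi(u)=\omega(e^u)$ is convex for large $u$.
\end{itemize}
From now on $\omega(t)=o(t^2)$ satisfies $(\alpha)$ and $(\delta)$. The letter $C$ denotes constants that depend only on $\omega$ and $d$; any further dependence is shown by a subscript.

Replacing $\omega$ by $(\omega-\omega(t_0))^+$ leaves $E_\omega$ unchanged and changes $\Omega_j$ by $O(1)$. We may therefore assume that $\omega=0$ on $[0,1]$ and that $\varphi$ is convex on $\R$. There is then a positive measure $\mu$ on $[1,\infty)$ such that
\begin{equation}\label{eq:mu}
\nu(s):=\omega(\sqrt s)=\int\log^+(s/R)\,d\mu(R),\qquad \mu([1,s])\le\nu(es).
\end{equation}
For $1\le\lambda\le2$ we have $\nu(\lambda^2s)-\nu(s)\le2(\lambda-1)\mu([1,4s])$. Hence $(\alpha)$ and \eqref{eq:Omega} give
\begin{equation}\label{eq:dil}
\omega(\lambda t)\le(1+C(\lambda-1))\omega(t)+C,\qquad \Omega_j(\lambda t)\le(1+C(\lambda-1))\Omega_j(t)+C .
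\end{equation}
Multiplying $\omega$ by $\lambda>0$ multiplies $\Omega_j$ by a factor between $\min(1,\lambda)$ and $\max(1,\lambda)$.

Write $J_j(r,\psi)$ for the expression in braces in \eqref{eq:Omega}, and set
\[
D(\psi)=\int_1^\infty t\psi'(t)^2dt,\qquad \sigma(t)=\frac{\omega(t)}{t^2},\qquad k_j(s)=\int_0^\infty\log^+(s\ell_j(t))\,dP(t).
\]
Differentiation gives $sk_1'(s)=\frac2\pi\arctan s$ and $sk_2'(s)=\frac2\pi\arcsin\min(s,1)$. Consequently,
\begin{equation}\label{eq:k}
k_j(s)=\tfrac2\pi s\,(1+O(s^2))\quad(s\le1),\qquad k_j(s)\ge\tfrac12\min(s,1)(1+\log^+s).
\end{equation}

\begin{lemma}\label{l:order}
The relation \eqref{eq:order} holds and $\omega=O(\Omega_j)$. Moreover, $\Omega_j=O(\omega)$ if and only if \eqref{eq:beta} holds.
\end{lemma}

\begin{proof}
Let $I(r)$ be the infimum in \eqref{eq:order}. Separating $R\ge2r$ from $R<2r$ shows that $\sigma=O(I)$. For $T=(R/r)^2$, the profile $\psi(t)=(1-\log^+t/\log T)^+$ has $D(\psi)=1/\log T$. By $(\alpha)$, for large $r$,
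\[
J_j(r,\psi)\le Cr^2\Big(\sigma(r)+\int_r^R\sigma(t)\frac{dt}t+\frac1{\log T}\Big).
\]
Thus $\Omega_j(r)=O(r^2I(r))$. Conversely, given a profile, let $T\le\infty$ be the first point at which $\psi=1/2$. Then $D(\psi)\ge1/(4\log T)$ by the Cauchy-Schwarz inequality, and the first term of $J_j$ is at least $C^{-1}r^2\int_r^{r\sqrt T}\sigma(t)\,dt/t$. This proves \eqref{eq:order} and $\omega=O(\Omega_j)$.

Letting $R\to\infty$ shows that \eqref{eq:beta} implies $I=O(\sigma)$. Suppose instead that $I<B\sigma$ and $0<B^2\sigma\le1/2$ on $[r_0,\infty)$. Given $r_n\ge r_0$, choose $R$ with
\[
\int_{r_n}^R\sigma(t)\frac{dt}t\le B\sigma(r_n),\qquad \log(R/r_n)\ge\frac1{B\sigma(r_n)} .
\]
Some $r_{n+1}\in[r_n,R]$ then satisfies $\sigma(r_{n+1})\le B^2\sigma(r_n)^2\le\sigma(r_n)/2$. It follows that $r_n\to\infty$ and $\int_{r_0}^\infty\sigma(t)\,dt/t\le2B\sigma(r_0)$. Since $r_0$ is any large number, this is \eqref{eq:beta}.
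\end{proof}

The next lemma allows us to work with slowly varying profiles.

\begin{lemma}\label{l:slow}
Let $0<\eta<1$. For all large $r$ there is a profile $\psi$ with $t|\psi'(t)|\le\eta\psi(t)$ and $J_j(r,\psi)\le(1+\eta)\Omega_j(r)$.
\end{lemma}

\begin{proof}
Given a profile $\psi_0$, put $\psi(t)=\eta\int_0^1\psi_0(tu)u^{\eta-1}du$. This is a profile with $t\psi'=\eta(\psi_0-\psi)$. Hence $t|\psi'|\le\eta\psi$ and $\psi=\psi_0+t|\psi'|/\eta$. Minkowski's inequality gives $D(\psi)\le D(\psi_0)$. With $\sigma^*(r)=\sup_{t\ge r}\sigma(t)$, we have
\[
\int_1^\infty\omega\Big(r\sqrt{\ell_j(t)}\Big)t^2\psi'(t)^2dP(t)\le\sigma^*(r)r^2D(\psi)\le\sigma^*(r)J_j(r,\psi_0).
\]
By the triangle inequality, $J_j(r,\psi)\le(1+\eta^{-1}\sqrt{\sigma^*(r)})^2J_j(r,\psi_0)$. Finally, $\sigma^*(r)\to0$.
\end{proof}

\section{An optimal Phragm\'en-Lindel\"of type result for $\R^d\cup i\R^d$}\label{sec:PL}

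We write $z=x+iy\in\C^d$ and $M(r,G)=\max_{|z|=r}|G(z)|$. The extremal directions will be
\[
v_1=(e^{i\pi/4},0,\dots,0),\qquad v_2=2^{-1/2}(1,i,0,\dots,0).
\]

\begin{theorem}\label{t:PL}
\leavevmode
\begin{itemize}
\item[(I)] If $G$ is entire on $\C^d$ and
\begin{equation}\label{eq:G}
\max(|G(z)|,|G(iz)|)\le e^{|y|^2+\omega(|x|)},\qquad z\in\C^d,
\end{equation}
then $\limsup_{r\to\infty}\log M(r,G)/\Omega(r)\le1$.
\item[(II)] Assume $(\gamma)$, and let $1\le j\le\min(d,2)$ and $\theta<1$. For every large $r$ there is a polynomial $G$ such that $\log|G(rv_j)|\ge\theta\,\Omega_j(r)$ and
\begin{equation}\label{eq:G2}
\max(|G(z)|,|G(iz)|)\le(1+|y|)^{-d-1}e^{|y|^2+\omega(|x|)},\qquad z\in\C^d .
\end{equation}
\end{itemize}
\end{theorem}

The proof uses three lemmas. The first is Ohsawa's extension theorem in the case where the submanifold is a point of $\C^d$.

\begin{lemma}[{\cite[main theorem]{Ohsawa}}]\label{l:OT}
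Let $V$ be a continuous plurisubharmonic function on $\C^d$, and let $z_0\in\C^d$. There is an entire function $G$ with $G(z_0)=e^{V(z_0)}$ and
\[
\int_{\C^d}|G(z)|^2e^{-2V(z)}(1+|z-z_0|^2)^{-d-1}dx\,dy\le C_d ,
\]
where $C_d$ depends only on $d$.
\end{lemma}

The second lemma describes the building block of the extremal functions. Let $g$ be the Green function of $\C\setminus[-1,1]$ with pole at infinity. Thus $g\ge0$,
\[
\cosh g(w)=\frac{|w+1|+|w-1|}2,\qquad g(w)=|\im\arcsin w|=\log2+\int_{-1}^1\frac{\log|w-u|}{\pi\sqrt{1-u^2}}\,du .
\]
In particular, $g(w)\le g(i|w|)=\arsinh|w|$. For $z\in\C^2$, put
\[
Q_\phi(z)=(z_1^2-z_2^2)\cos\phi+2z_1z_2\sin\phi,\qquad \kappa(z)=\frac1{2\pi}\int_0^{2\pi}g(Q_\phi(z))\,d\phi .
\]
Here $Q_\phi(z)=z^TA_\phi z$ for a real reflection matrix $A_\phi$. Hence $|Q_\phi(z)|\le|z|^2$, and so $0\le\kappa(z)\le\arsinh|z|^2$. Also $\kappa(iz)=\kappa(z)$.

\begin{lemma}\label{l:kappa}
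The following hold.
\begin{itemize}
\item[(a)] $\kappa(x)=\log^+|x|^2$ for $x\in\R^2$.
\item[(b)] $\kappa(rv_j)=k_j(r^2)$. Moreover, for $w\in\C$,
\[
\int_\R\log^+|\re w+\xi\im w|\,\frac{d\xi}{\pi(1+\xi^2)}\le k_1(|w|).
\]
\item[(c)] $\kappa(z)=\frac4\pi|x||y|\,(1+O(|z|^4))$ for $|z|^2\le1/2$.
\item[(d)] $|\kappa(z)-\kappa(x)|\le C\sqrt\beta$ if $|y|\le\beta|x|$ and $0<\beta\le1/2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $F(w)=\frac1{2\pi}\int_0^{2\pi}g(w\cos\phi)\,d\phi$, so that $\kappa(x)=F(|x|^2)$. Clearly $F=0$ on $[0,1]$. For $s>1$, the substitution $u=s\sin\phi$ gives
\[
sF'(s)=\frac2\pi\int_0^{\sqrt{s^2-1}}\frac{du}{\sqrt{s^2-1-u^2}}=1 .
\]

(b) The function $F$ is continuous, harmonic off $\R$, and of logarithmic growth. It is therefore the Poisson integral of its boundary values $\log^+|s|$, which is the integral in (b). Now $F(w)\le F(i|w|)=k_1(|w|)$ and $\kappa(rv_1)=F(ir^2)$. Next, $Q_\phi(rv_2)=r^2e^{i\phi}$. Since $g(0)=0$, Jensen's formula gives
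\[
\kappa(rv_2)=\int_{-1}^1\frac{\log^+(r^2/|u|)}{\pi\sqrt{1-u^2}}\,du=k_2(r^2).
\]

(c) For $|w|\le1/2$ we have $g(w)=|\im w|(1+O(|w|^2))$. The mean of $|\im Q_\phi(z)|=2|x^TA_\phi y|$ over $\phi$ is $\frac4\pi|x||y|$.

(d) The function $\cosh g$ is $1$-Lipschitz and is at least $|w|$. Since $\cosh(a+b)\ge(1+b^2/2)\cosh a$ for $a,b\ge0$, it follows that
\[
|g(w)-g(w')|\le\sqrt{2|w-w'|}\,\big(|w|^{-1/2}+|w'|^{-1/2}\big).
\]
Take $w=Q_\phi(z)$ and $w'=Q_\phi(x)$, so that $|w-w'|\le3\beta|x|^2$. Both $\re w=Q_\phi(x)-Q_\phi(y)$ and $w'$ have the form $a\cos(\phi-\phi_0)$ with $a\ge\frac34|x|^2$. Integration in $\phi$ gives the claim.
\end{proof}

The third lemma bounds $G$ along analytic discs whose boundaries lie close to $\R^d\cup i\R^d$. Given $z$ with $|z|=r>0$, put, for $\xi\in\R$,
\[
\Lambda(\xi)=r^{-2}\,|\re z^2+\xi\im z^2|\quad(d=1),\qquad \Lambda(\xi)=\sqrt{1+\xi^2}\quad(d\ge2).
\]
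In both cases $\Lambda(\xi)\le\sqrt{1+\xi^2}$.

\begin{lemma}\label{l:disc}
Let $G$ be entire and satisfy \eqref{eq:G}. Let $\Psi$ be bounded and continuous on $\{\im\xi\ge0\}$ and holomorphic in its interior. Then
\begin{equation}\label{eq:disc}
\log|G(\Psi(i)z)|\le\int_\R\Big[r^2\Lambda(\xi)(\im\Psi(\xi))^2+\nu\big(r^2\Lambda(\xi)|\Psi(\xi)|^2\big)\Big]\frac{d\xi}{\pi(1+\xi^2)} .
\end{equation}
\end{lemma}

\begin{proof}
If $d=1$, let $Z(\xi)=\{\zeta\in\C:\zeta^2=\re z^2+\xi\im z^2\}$. If $d\ge2$, a real orthogonal change of variables reduces us to $z\in\C^2\times\{0\}$. Put $p_\pm=(z_1\pm iz_2)^2$, and let $Z(\xi)$ be the set of $\zeta\in\C^2\times\{0\}$ that solve the two equations
\[
(\zeta_1\pm i\zeta_2)^2=\tfrac12(1-i\xi)p_\pm+\tfrac12(1+i\xi)\overline{p_\mp}.
\]
For real $\xi$ the two right-hand sides are complex conjugates, so $\zeta_1-i\zeta_2=\pm\overline{(\zeta_1+i\zeta_2)}$. Also $|p_+|+|p_-|=2r^2$. In every dimension we therefore have:
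\begin{itemize}
\item $z\in Z(i)$, and $|\zeta|^2=O(1+|\xi|)$ for $\zeta\in Z(\xi)$;
\item if $\xi\in\R$ and $\zeta\in Z(\xi)$, then $\zeta\in\R^d\cup i\R^d$ and $|\zeta|^2\le r^2\Lambda(\xi)$.
\end{itemize}

The function
\[
v(\xi)=\max_{\zeta\in Z(\xi)}\log^+|G(\Psi(\xi)\zeta)|
\]
is continuous on the closed half-plane. Away from at most two branch points, it is locally a maximum of finitely many subharmonic functions. It is therefore subharmonic in the open half-plane. By \eqref{eq:G}, $v(\xi)$ is at most the bracket in \eqref{eq:disc} for real $\xi$. If $v(\xi)=o(|\xi|)$ at infinity, then harmonic majorization on large half-discs gives
\[
v(i)\le\int_\R v(\xi)\frac{d\xi}{\pi(1+\xi^2)},
\]
and \eqref{eq:disc} follows.

Since $\log M(r,G)\le C(r^2+1)$, the condition $v=o(|\xi|)$ holds whenever $\Psi\to0$ at infinity. Take $\Psi(\xi)=(2/(1-i\xi))^\eta$ with $0<\eta<1$. Then $\Psi(i)=1$ and $|\im\Psi|\le\frac\pi2\eta|\Psi|$. As $\nu(s)\le\eta^2s+C_\eta$, we obtain
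\[
\log M(r,G)\le C\eta^2r^2\int_\R(1+\xi^2)^{-\frac12-\eta}d\xi+C_\eta\le C\eta r^2+C_\eta .
\]
Hence $\log^+M(r,G)=o(r^2)$, and so $v=o(|\xi|)$ for every bounded $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:PL}(I)]
Put $j=\min(d,2)$ and fix a small $\eta>0$. For large $r$, take $\psi$ as in Lemma \ref{l:slow}. Then
\begin{equation}\label{eq:slow}
\psi(t')\le\psi(t)\le(t'/t)^\eta\psi(t'),\qquad 0<t\le t'.
\end{equation}
We apply Lemma \ref{l:disc} with
\[
\Psi(\xi)=\psi(\infty)+\int_1^\infty\frac T{T-i\xi}\,|\psi'(T)|\,dT .
\]
We have $|\Psi|\le1$ on the closed upper half-plane, and
\[
\Psi(i)=1-\int_1^\infty\frac{|\psi'(T)|}{T+1}\,dT\in[1-\eta,1].
\]
For $t\ge1$, \eqref{eq:slow} gives
\begin{equation}\label{eq:Psi}
|\Psi(\pm t)|\le\psi(t)+\frac1t\int_1^tT|\psi'(T)|\,dT\le\frac{\psi(t)}{1-\eta}.
\end{equation}

The function $t\mapsto|\im\Psi(\pm t)|$ is the multiplicative convolution of $T|\psi'(T)|$ with $u/(1+u^2)$. This kernel has integral $\pi/2$ with respect to $du/u$. By Young's inequality, the first term in \eqref{eq:disc} is at most
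\begin{equation}\label{eq:first}
\frac2\pi r^2\int_0^\infty(\im\Psi(t))^2\frac{dt}t\le\frac\pi2r^2D(\psi).
\end{equation}

For the second term, we claim that for all $s>0$,
\begin{equation}\label{eq:atom}
L(s):=\int_\R\log^+\big(s\Lambda(\xi)|\Psi(\xi)|^2\big)\frac{d\xi}{\pi(1+\xi^2)}\le(1+C\sqrt\eta)N(s),
\end{equation}
where $N(s)=\int_0^\infty\log^+(s\ell_j(t))\psi(t)^2dP(t)$.

Suppose first that $s\ge\sqrt\eta$. Since $|\Psi|\le1$, we have $L(s)\le k_j(s)$; for $d=1$ this uses Lemma \ref{l:kappa}(b). Moreover $\psi(t)^2\ge1-2\eta\log^+t$. Hence, by \eqref{eq:k},
\[
k_j(s)-N(s)\le C\eta(1+\log^+s)\le C\sqrt\eta\,k_j(s),
\]
and \eqref{eq:atom} follows.

Suppose next that $s<\sqrt\eta$. The integrand of $L(s)$ vanishes unless $|\xi|\ge1/(2s)$. On that set $|\Psi(\xi)|\le(1+C\eta)\psi(1/s)$, by \eqref{eq:slow} and \eqref{eq:Psi}. Thus
\[
L(s)\le k_2\big((1+C\eta)s\psi(1/s)^2\big)\le(1+C\eta)\tfrac2\pi s\,\psi(1/s)^2 .
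\]
On the other hand, by \eqref{eq:slow},
\[
N(s)\ge\psi(1/s)^2\int_{1/s}^\infty\frac{\log(st)}{(st)^{2\eta}}\,dP(t)\ge\frac{\frac2\pi s\,\psi(1/s)^2}{(1+s^2)(1+2\eta)^2}.
\]
This proves \eqref{eq:atom}.

Put $s=r^2/R$ in \eqref{eq:atom} and integrate against $d\mu(R)$. Together with \eqref{eq:mu}, \eqref{eq:disc} and \eqref{eq:first}, this gives
\[
\log M((1-\eta)r,G)\le(1+C\sqrt\eta)J_j(r,\psi)\le(1+C\sqrt\eta)(1+\eta)\Omega_j(r)
\]
for all large $r$. Now use \eqref{eq:dil} and let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:PL}(II)]
Fix a small $\eps>0$ and put $K=1/\eps$. We also fix $\eta,\beta\in(0,\eps)$, both sufficiently small in terms of $\eps$. Constants $C_K$ do not depend on $\eta$ or $\beta$. Terms $O(1)$ may depend on $\eps,\eta,\beta$, but not on $z$, $r$, or the parameter $T$ introduced below.

\smallskip
\emph{Step 1: smoothing the weight.} Let $h$ be a continuous probability density supported in $[0,\eps]$. The function $m_0(R)=R^{-1}\int h(\log(R/R'))\,d\mu(R')$ is continuous and tends to $0$, by \eqref{eq:mu}. It satisfies
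\[
\int_1^\infty\log^+(s/R)m_0(R)\,dR=\int h(u)\nu(se^{-u})\,du .
\]
Cutting $m_0$ off on a bounded interval, we obtain a continuous function $m$ with $0\le m\le\min(m_0,\eta^2)$ and $m=m_0$ near infinity. The cutoff changes the last integral by $O(\log s)$. By \eqref{eq:dil} and $(\gamma)$,
\begin{equation}\label{eq:nu1}
(1-C\eps)\nu(s)-O(1)\le\nu_1(s):=\int_1^\infty\log^+(s/R)m(R)\,dR\le\nu(s).
\end{equation}

\smallskip
\emph{Step 2: a Riccati equation.} For $T>1$, let $c=c_T$ solve
\begin{equation}\label{eq:Riccati}
Rc'(R)=\tfrac2\pi\big(c(R)^2-m(R)\big)\quad(1\le R\le T),\qquad c(T)=0,
\end{equation}
and set $c=0$ on $[T,\infty)$. Comparison with constants, backwards from $T$, shows that the solution exists and that
\[
0\le c(R)\le\sup_{R'\ge R}\sqrt{m(R')}\le\eta .
\]
Comparison also shows that $c_T$ increases with $T$. Its limit $c_\infty$ solves the differential equation on $[1,\infty)$ and tends to $0$. Since $Rc'\le\eta c$,
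\begin{equation}\label{eq:cslow}
c(R')\le(R'/R)^\eta c(R),\qquad 1\le R\le R'.
\end{equation}
Put $q=(m-c^2)\mathbf 1_{[1,T]}$. For $S\ge1$,
\begin{equation}\label{eq:q}
\int_S^\infty q(R)\frac{dR}R=\frac\pi2c(S),\qquad \int_S^\infty|q(R)|\frac{dR}{R^3}\le\frac{3c(S)}{S^2}.
\end{equation}
The first formula is \eqref{eq:Riccati}. For the second, note that $|q|\le q+2c^2$. Integration by parts gives $\int_S^\infty qR^{-3}dR\le\frac\pi2c(S)S^{-2}$, and \eqref{eq:cslow} gives $2\int_S^\infty c^2R^{-3}dR\le c(S)S^{-2}$.

\smallskip
\emph{Step 3: a plurisubharmonic function.} Define
\[
U(z)=\int_1^\infty\kappa\big(z/\sqrt R\big)q(R)\,dR,\qquad z\in\C^2 .
\]
Then $U$ is continuous and of logarithmic growth, and $U(iz)=U(z)$. It is the mean over $\phi$ of $W(Q_\phi(z))$, where $W(w)=\int g(w/R)q(R)\,dR$. Up to a constant, $W(w)=\int_\R\log|w-u|\,n(u)\,du$, with
\[
\pi n(u)=\int_S^\infty\frac{q(R)\,dR}{\sqrt{R^2-u^2}},\qquad S=\max(1,|u|).
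\]
By \eqref{eq:cslow}, \eqref{eq:q} and $q\ge-c^2$,
\[
\pi n(u)\ge\frac\pi2c(S)-c(S)^2\int_1^\infty\Big(\frac1{\sqrt{t^2-1}}-\frac1t\Big)t^{2\eta}dt\ge0,
\]
because $c\le\eta$ is small. Hence $W$ is subharmonic and $U$ is plurisubharmonic.

We also record a consequence of Lemma \ref{l:kappa}(c) and \eqref{eq:q}. For $S\ge\max(1,2|z|^2)$,
\begin{equation}\label{eq:tail}
\int_S^\infty\kappa\big(z/\sqrt R\big)q(R)\,dR=2|x||y|\,c(S)\big(1+\vartheta\big),\qquad |\vartheta|\le C|z|^4/S^2 .
\end{equation}

\smallskip
\emph{Step 4: the upper bound.} We show that
\begin{equation}\label{eq:Uup}
U(z)\le(1+C\eps)\big(|y|^2+\omega(|x|)\big)+O(1).
\end{equation}
By \eqref{eq:tail} with $S=2|z|^2+1$,
\[
U(z)\le\int_1^S\arsinh(|z|^2/R)m(R)\,dR+C|z|^2c(S)\le o(|z|^2)+O(1),
\]
uniformly in $T$. This gives \eqref{eq:Uup} if $|y|\ge\beta|x|$ or if $z$ is bounded.

Suppose now that $|y|\le\beta|x|$ and that $s=|x|^2$ is large. Put
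\[
b=\int_1^s\log(s/R)c(R)^2dR .
\]
By \eqref{eq:cslow}, for small $\eta$ and large $s$,
\[
b\ge s\,c(Ks)^2K^{-2\eta}\int_{1/s}^1u^{2\eta}\log(1/u)\,du\ge(1-\eps)s\,c(Ks)^2 .
\]
Comparing $c(R)$ with $c(R/(eK))$ by \eqref{eq:cslow} gives $\int_1^{Ks}c^2dR\le C_K(b+1)$. Also $\int_1^{Ks}m\,dR\le\nu(eKs)\le C_K(\nu(s)+1)$, by $(\alpha)$. Parts (a) and (d) of Lemma \ref{l:kappa} therefore yield
\begin{align*}
\int_1^{Ks}\kappa\big(z/\sqrt R\big)q(R)\,dR&\le\nu(s)-b+C_K\sqrt\beta\,(\nu(s)+b+1)\\
&\le(1+\eps)\nu(s)-(1-\eps)b+1
\end{align*}
for small $\beta$. By \eqref{eq:tail}, the integral over $[Ks,\infty)$ is at most
\begin{align*}
2(1+C\eps)|x||y|\,c(Ks)&\le(1-\eps)^2s\,c(Ks)^2+(1+C\eps)|y|^2\\
&\le(1-\eps)b+(1+C\eps)|y|^2 .
\end{align*}
Adding the two estimates proves \eqref{eq:Uup}.

\smallskip
\emph{Step 5: the lower bound.} Let $\rho=r^2\ge1$ and $T>K\rho$, and put
\[
A=\int_1^{K\rho}k_j(\rho/R)m(R)\,dR .
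\]
At the point $rv_j$ we have $2|x||y|=\rho$. By Lemma \ref{l:kappa}(b) and \eqref{eq:tail},
\[
U(rv_j)\ge A-\int_1^{K\rho}k_j(\rho/R)c(R)^2dR+(1-C\eps)\rho\,c(K\rho).
\]
For $R\le K\rho$, \eqref{eq:Riccati} gives
\[
c(R)^2\le\eta c(R)\le\eta\Big(c(K\rho)+\int_R^{K\rho}m(u)\frac{du}u\Big).
\]
Since $k_j(\lambda s)\le k_j(s)+\log\lambda$ for $\lambda\ge1$, we also have, by \eqref{eq:k},
\[
\frac1u\int_0^uk_j(\rho/R)\,dR\le k_j(\rho/u)+1\le C_Kk_j(\rho/u),\qquad u\le K\rho .
\]
By Fubini's theorem, the subtracted integral is at most $C_K\eta(A+\rho c(K\rho))$. For small $\eta$, we conclude that
\begin{equation}\label{eq:Ulow}
U(rv_j)\ge(1-C\eps)\big(A+\rho\,c_T(K\rho)\big).
\end{equation}

To compare this with $\Omega_j(r)$, we use the profile given by $\psi=1$ on $[0,K]$ and
\[
t\psi'(t)=-\tfrac2\pi c_\infty(\rho t)\psi(t),\qquad t>K .
\]
It satisfies \eqref{eq:slow}. Let $N(s)$ be as in \eqref{eq:atom}, so that $N(s)\le k_j(s)$. If $s<1/K$, only $t\ge1/(2s)$ contributes to $N(s)$, and hence
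\[
N(s)\le\psi(1/(2s))^2k_j(s)\le(1+C\eps)\tfrac2\pi s\,\psi(1/s)^2 .
\]
By \eqref{eq:nu1},
\begin{align*}
(1-C\eps)\Omega_j(r)-O(1)&\le\int_1^\infty N(\rho/R)m(R)\,dR+\frac\pi2\rho D(\psi)\\
&\le A+(1+C\eps)\frac2\pi\rho\int_K^\infty\big(m(\rho t)+c_\infty(\rho t)^2\big)\psi(t)^2\frac{dt}t\\
&=A+(1+C\eps)\rho\,c_\infty(K\rho).
\end{align*}
The last equality holds because the differential equations for $c_\infty$ and $\psi$ give
\[
t\frac d{dt}\big(c_\infty(\rho t)\psi(t)^2\big)=-\frac2\pi\big(m(\rho t)+c_\infty(\rho t)^2\big)\psi(t)^2 .
\]
Choose $T=T(r)$ so large that $\rho c_T(K\rho)\ge\rho c_\infty(K\rho)-1$. Then \eqref{eq:Ulow} gives
\begin{equation}\label{eq:Ulow2}
U(rv_j)\ge(1-C\eps)\Omega_j(r)-O(1).
\end{equation}

\smallskip
\emph{Step 6: the polynomial.} Define $V(z)=(1-C_1\eps)U(z_1,z_2)$ on $\C^d$, with $z_2=0$ if $d=1$. By \eqref{eq:Uup}, we can choose $C_1$, independent of $\eps$, so that
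\[
V(iz)=V(z)\le(1-\eps)\big(|y|^2+\omega(|x|)\big)+O(1).
\]
Apply Lemma \ref{l:OT} with $z_0=rv_j$. The sub-mean value inequality for $|G|^2$ gives
\[
|G(z)|\le Cr^{d+1}(1+|z|)^{d+1}\exp\Big(\max_{|\zeta-z|\le1}V(\zeta)\Big).
\]
As $V$ has logarithmic growth, $G$ is a polynomial. By \eqref{eq:dil} and $(\gamma)$, the function $G/(C_\eps r^{d+1})$ satisfies \eqref{eq:G2} for a suitable $C_\eps$ independent of $r$. By \eqref{eq:Ulow2}, the logarithm of its modulus at $rv_j$ is at least
\[
(1-C\eps)\Omega_j(r)-(d+1)\log r-O(1).
\]
Finally, $\log r=o(\Omega_j(r))$ by $(\gamma)$ and Lemma \ref{l:order}. Taking $\eps$ small completes the proof.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We use the Bargmann transform $\B$ \cite{Bargmann} in the rescaled form
\begin{equation}\label{eq:Bargmann}
\begin{aligned}
G_f(z)=\B f(\sqrt2z)&=\pi^{-d/4}e^{-z\cdot z}\int_{\R^d}f(t)e^{-\frac12|t|^2+2t\cdot z}dt\\
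&=\sum_{\alpha\in\N^d}H(f,\alpha)\frac{2^{|\alpha|/2}z^\alpha}{\sqrt{\alpha!}} .
\end{aligned}
\end{equation}
It satisfies $G_{\widehat f}(z)=G_f(-iz)$ and $G_{\F^{1/2}f}(z)=G_f(e^{-i\pi/4}z)$. The first lemma is a variant, without loss in the constant, of the estimates in \cite[Section 4]{NTV1}.

\begin{lemma}\label{l:transfer}
\leavevmode
\begin{itemize}
\item[(a)] For $f\in E_\omega$ and $\eps>0$,
\[
\max(|G_f(z)|,|G_f(iz)|)\le C_\eps\|f\|_\omega\,e^{|y|^2+(1+\eps)\omega(|x|)}.
\]
\item[(b)] If a polynomial $G$ satisfies \eqref{eq:G2}, then $G=G_f$ for a finite combination $f$ of Hermite functions with $\|f\|_\omega\le C$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:Bargmann},
\[
|G_f(z)|\le\|f\|_\omega\,e^{|y|^2}\int e^{-|t-x|^2+\omega(|t|)}dt .
\]
For small $\eps'>0$, \eqref{eq:dil} and $\omega(t)=o(t^2)$ give
\begin{align*}
\omega(|t|)&\le\omega((1+\eps')|x|)+\omega((1+1/\eps')|t-x|)\\
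&\le(1+\eps)\omega(|x|)+\tfrac12|t-x|^2+C_\eps .
\end{align*}
This bounds $G_f(z)$. The same argument for $\widehat f$ bounds $G_f(iz)$.

(b) The usual integral formula for the Hermite polynomials shows that, for finite combinations of Hermite functions,
\[
f(x)=\pi^{-3d/4}e^{-\frac12|x|^2}\int_{\R^d}G_f(x+iy)e^{-|y|^2}dy .
\]
Apply this to $f$ and to $\widehat f$.
\end{proof}

For $f\in L^2(\R^d)$, put
\[
a_n=\sqrt{2^n/n!}\;\|\Pi_nf\|_2,\qquad \tau(f)=\limsup_{r\to\infty}\frac{\log^+M(r,G_f)}{\Omega(r)} .
\]

\begin{lemma}\label{l:coeff}
We have
\[
\tau(f)=\limsup_{r\to\infty}\frac{\log^+\sum_na_nr^n}{\Omega(r)} .
\]
Moreover, $\tau(f)$ is the infimum of all $\theta>0$ for which \eqref{eq:main} holds.
\end{lemma}

\begin{proof}
Let $G_n$ be the homogeneous part of $G_f$ of degree $n$. The Cauchy-Schwarz inequality gives $M(1,G_n)\le a_n$. The mean of $|G_n|^2$ over the unit sphere equals $a_n^2/\binom{n+d-1}n$, and $r^nM(1,G_n)\le M(r,G_f)$ by Cauchy's inequality. Hence, for $\lambda>1$,
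\[
M(r,G_f)\le\sum_na_nr^n\le C_\lambda\sup_na_n(\lambda r)^n\le C'_\lambda M(\lambda^2r,G_f).
\]
The estimate \eqref{eq:main} says that $\sup_na_nr^n\lesssim e^{\theta\Omega(r)}$ for $r\ge1$. Both claims now follow from \eqref{eq:dil}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $f\in E_\omega$. Lemma \ref{l:transfer}(a) and Theorem \ref{t:PL}(I), applied to the weight $(1+\eps)\omega$, give $\tau(f)\le1+\eps$ for every $\eps>0$. Thus (i) follows from Lemma \ref{l:coeff}.

For (ii), let $j=\min(d,2)$ and $0<\theta<1$. The linear functionals
\[
f\mapsto G_f(nv_j)e^{-\theta\Omega(n)},\qquad n=1,2,\dots,
\]
are continuous on $E_\omega$. Their norms tend to infinity, by Lemma \ref{l:transfer}(b) and Theorem \ref{t:PL}(II) with a constant in $(\theta,1)$. By the Banach-Steinhaus theorem, they are unbounded at every $f$ in a dense $G_\delta$ set, and there $\tau(f)\ge\theta$. Intersecting these sets along a sequence $\theta\to1$ gives a dense $G_\delta$ set on which $\tau(f)=1$. Lemma \ref{l:coeff} concludes the proof.
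\end{proof}

\begin{proof}[Proof of Theorem \ref{t:iff}]
The implication (a)$\Rightarrow$(b) is the theorem of Neyt, Toft and Vindas quoted in the Introduction. The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are immediate.

Suppose that (a) fails. We shall find $f\in X:=\bigcap_{\lambda>0}E_{\lambda\omega}$ such that $\F^{1/2}f\notin\bigcup_{\lambda>0}E_{\lambda\omega}$. This contradicts both versions of (d).

By Lemma \ref{l:order}, there are $r_n\to\infty$ with $\Omega_1(r_n)/\omega(r_n)\to\infty$. On the Fr\'echet space $X$, consider the continuous functionals
\[
L_nf=G_f(r_nv_1)\exp\Big(-\sqrt{\Omega_1(r_n)\omega(r_n)}\Big).
\]
If they were pointwise bounded, there would be $\lambda\in(0,1]$ and $B>0$ with $|L_nf|\le B\|f\|_{\lambda\omega}$ for all $f\in X$ and all $n$. Apply Theorem \ref{t:PL}(II) and Lemma \ref{l:transfer}(b) to the weight $\lambda\omega$. For large $n$ we obtain finite combinations $f_n$ of Hermite functions, bounded in $E_{\lambda\omega}$, with
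\[
\log|G_{f_n}(r_nv_1)|\ge\tfrac\lambda2\Omega_1(r_n).
\]
They belong to $X$ by $(\gamma)$, and $|L_nf_n|\to\infty$. This is a contradiction.

Hence some $f\in X$ has $\sup_n|L_nf|=\infty$. For this $f$, the quotient $\log|G_f(r_nv_1)|/\omega(r_n)$ is not bounded above. But $G_f(rv_1)=G_{\F^{1/2}f}(ir,0,\dots,0)$. By Lemma \ref{l:transfer}(a), $\F^{1/2}f$ lies in no $E_{\lambda\omega}$.
\end{proof}

\section{Explicit weights}\label{sec:examples}

We use the classical formula for the type of an entire function with respect to a proximate order \cite[Chapter I]{Levin}. Let $p>0$, and let $L(r)$ be a positive multiple of a real power of $\log r$. If $a_n\ge0$ and $\sum a_nz^n$ is entire, the formula says that
\[
\tau=\limsup_{r\to\infty}\frac{\log^+\sum a_nr^n}{r^pL(r)}
\quad\text{satisfies}\quad
\limsup_{n\to\infty}\Big(\frac n{L(n^{1/p})}\Big)^{1/p}a_n^{1/n}=(ep\tau)^{1/p}.
\]
The proof of Theorem \ref{t:main} shows that $\max_{f\in E_\omega}\tau(f)=1$ under $(\gamma)$. If moreover $\Omega(r)\sim r^pL(r)$, then Lemma \ref{l:coeff} and Stirling's formula give
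\begin{equation}\label{eq:type}
\max_{f\in E_\omega}\ \limsup_{n\to\infty}\ \frac{n^{\frac1p-\frac12}\|\Pi_nf\|_2^{1/n}}{L(n^{1/p})^{1/p}}=\frac{(ep)^{1/p}}{\sqrt{2e}} .
\end{equation}
It remains to compute $\Omega$ asymptotically.

\begin{proof}[Proof of Corollary \ref{c:examples}]
(i) The profile $\psi=1$ gives $\Omega_j(r)\le\lambda r^p\int\ell_j^{p/2}dP$. Near-minimizing profiles therefore have $D(\psi)=O(r^{p-2})$. Since $1-\psi(t)\le(D(\psi)\log t)^{1/2}$ for $t\ge1$, they tend to $1$ pointwise as $r\to\infty$. By Fatou's lemma,
\[
\Omega_j(r)\sim\lambda r^p\int_0^\infty\ell_j(t)^{p/2}dP(t).
\]
This beta integral equals $K_p$. Now apply \eqref{eq:type}.

(ii) Here $\sigma(t)=\lambda(\log t)^{-a}$ for large $t$. Uniformly in $\psi$, and for $j=1,2$,
\begin{equation}\label{eq:reduced}
\frac{J_j(r,\psi)}{r^2}=\int_1^\infty\Big(\frac2{\pi t}\,\sigma(r\sqrt t)\psi(t)^2+\frac\pi2t\psi'(t)^2\Big)dt+O(\sigma(r)).
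\end{equation}
Put $b=\max(a/2,a-1)$ and $L(r)=A(\log r)^{-b}$, where
\[
A=\sqrt\lambda\quad(a<2),\qquad A=\frac{\sqrt{\pi^2+64\lambda}-\pi}8\quad(a=2),\qquad A=\frac{4\lambda}{\pi(a-1)}\quad(a>2).
\]
These values are chosen so that
\[
\widetilde\sigma(r):=L(r)^2-\frac\pi4rL'(r)=\frac{A^2}{(\log r)^{2b}}+\frac{\pi Ab}{4(\log r)^{b+1}}\sim\sigma(r).
\]
With $c(t)=L(r\sqrt t)$, completing the square gives
\[
\frac2{\pi t}\,\widetilde\sigma(r\sqrt t)\psi^2+\frac\pi2t\psi'^2=\frac\pi{2t}\Big(t\psi'+\frac2\pi c\psi\Big)^2-(c\psi^2)' .
\]
Hence, with $\widetilde\sigma$ in place of $\sigma$, the integral in \eqref{eq:reduced} has minimum $c(1)=L(r)$. It is attained by the profile with $t\psi'=-\frac2\pi c\psi$ for $t>1$. Since $\sigma\sim\widetilde\sigma$ and $\sigma=o(L)$, we conclude that $\Omega_j(r)\sim r^2L(r)$. Finally, apply \eqref{eq:type} with $p=2$ and $L(\sqrt n)=2^bA(\log n)^{-b}$.
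\end{proof}

\end{document}
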